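\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newcommand{\Ss}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Sig}{\Sigma_2^p}
\newcommand{\pbox}[1]{\smallskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\smallskip}
\newenvironment{cproof}{\noindent\underline{Proof of Claim}.}{\hfill$\diamond$\par\smallskip}

\title{Internal Closedness and von Neumann-Morgenstern Stability:\\ Linear Time for Marriages, $\Sig$-Completeness for Roommates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph whose nodes strictly rank their neighbors. A set of matchings is \emph{internally stable} if none of its members contains an edge blocking another member. It is \emph{internally closed} if it is maximal with this property, and \emph{von Neumann-Morgenstern (vNM) stable} if moreover it blocks every other matching. Faenza, Stein, and Wan extended a given internally stable set to an internally closed one in time $O(n^4)$ in the bipartite case. We do this in linear time, even with capacities on both sides. For general graphs, we answer two of their questions: deciding whether a vNM stable set exists is $\Sig$-complete, and testing internal closedness is co-NP-complete. Both hardness results hold for subcubic graphs that are two edges away from being bipartite, and neither the degree nor the number of edges can be lowered. With one extra edge, the existence problem is co-NP-complete.
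\end{abstract}

\section{Introduction}

A \emph{roommate instance} is a graph in which every node, or \emph{agent}, strictly ranks its neighbors. It is a \emph{marriage instance} if the graph is bipartite. An edge \emph{blocks} a matching if both its ends prefer it to what they have, and a matching blocked by no edge is \emph{stable}~\cite{GS}. Stability can be too demanding, since a single edge disqualifies a matching even if that edge belongs to no acceptable outcome.

\paragraph{Solution Concepts for Sets of Matchings.} Following von Neumann and Morgenstern~\cite{vNM}, one can instead judge a whole set $\V$ of matchings. Say that $M$ \emph{blocks} $N$ if some edge of $M$ does. Then $\V$ is \emph{internally stable} if no member blocks another, and \emph{vNM stable} if, in addition, each matching outside $\V$ is blocked by a member. Faenza, Stein, and Wan~\cite{FSW} introduced the intermediate notion of an \emph{internally closed} set, that is, an inclusionwise maximal internally stable set. They gave an $O(n^4)$ algorithm that extends an internally stable set of a marriage instance with $n$ agents to an internally closed one. For roommates, they proved co-NP-hardness of testing either property and of finding a vNM stable set. They left open whether testing internal closedness is in co-NP, the complexity of deciding whether a vNM stable set exists, and the study of instances without stable matchings.

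\subsection{Overview of Contributions and Techniques}

\paragraph{Algorithmic and Complexity Results.} We solve the marriage problem in time $O(n+m)$, where $m$ is the number of edges (Theorem~\ref{thm:linear}). This is optimal, and the algorithm also works in many-to-many markets. For roommates, let $\B_k$ be the class of instances that become bipartite after deleting at most $k$ edges. Call an instance \emph{solvable} if it has a stable matching. Theorems~\ref{thm:cic}, \ref{thm:sigma}, and~\ref{thm:one} give the following classification.

\begin{center}\small
\begin{tabular}{||l|c|c|c||}
\hline
 & $\B_0$ & $\B_1$ & $\B_k$ for $k\ge2$; all instances\\ \hline\hline
Is a given set internally closed? & linear time & P & co-NP-complete\\ \hline
Is a given set vNM stable? & P (known) & co-NP-complete & co-NP-complete\\ \hline
Does a vNM stable set exist? & always (known) & co-NP-complete & $\Sig$-complete\\ \hline
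The same, for solvable instances & always (known) & always & $\Sig$-complete\\ \hline
\end{tabular}
\end{center}

All hardness results hold for preference lists of length at most $3$. With lists of length at most $2$, all these problems are in P (Corollary~\ref{cor:two}).

\paragraph{From Rotations to Words: the Marriage Case.} The algorithm of~\cite{FSW} repeatedly searches a digraph for a way to \emph{dissect} a rotation into smaller ones. We associate with each rotation a cyclic word whose letters are edges, and show that dissecting amounts to cutting the word at a repeated letter. One pass with a stack then performs all dissections of a rotation, including those of the pieces created on the way. The words have total length at most $2m$.

\paragraph{From Matchings to Kernels: the Roommate Case.} We encode digraphs with forbidden pairs of nodes as roommate instances, in such a way that vNM stable sets become kernels of a domination relation among cycles. Choosing a kernel simulates an existential quantifier, and external stability simulates a universal one. A gadget with three nodes destroys the kernel whenever a counterexample is left undominated.

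\subsection{Further Discussion on Related Work}

The closest work is~\cite{FSW}, whose bounds and questions we quote from its arXiv version. Generalized rotations, dissection, and the plan of extending a set at the top, at the bottom, and inside its rotations all come from that paper. So does the idea of threading one cycle through a true literal of each clause. Rotations go back to Irving and Leather~\cite{IL}; see~\cite{BAM} for the many-to-many case. Our depth-first search follows the pattern of Gusfield~\cite{Gus} and of Faenza and Zhang~\cite{FZ}. The latter compute one particular internally closed set, the legal set of a one-to-many market, in linear time. For vNM stability in two-sided markets, see also~\cite{Ehl,EM,LMNO,Wako}. Paths avoiding forbidden pairs were shown to be NP-hard in~\cite{GMO}. Our use of maximality to express a second quantifier resembles the hardness proof for minimal models in~\cite{EG}.

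\section{Preliminaries}

\subsection{Tables and Matchings}

We identify an instance with its \emph{preference table} $T$ and treat $T$ as a set of edges. Agent $v$ orders its edges by $>_v$. A \emph{subtable} $F\subseteq T$ inherits these orders. In this section and the next, each agent $v$ has a capacity $q(v)\ge1$; afterwards all capacities are $1$.

A \emph{matching} $M$ has at most $q(v)$ edges at each $v$, and \emph{saturates} $v$ if it has exactly $q(v)$. The \emph{threshold} $t_M(v)$ is the worst edge of $M$ at $v$ if $v$ is saturated. Otherwise it is a symbol $\emptyset$ ranked below all edges. Agent $v$ \emph{rejects} an incident edge $e$ \emph{in $M$} if $e<_v t_M(v)$. An edge $e\notin M$ \emph{blocks} $M$ if neither end rejects it. Two matchings are \emph{compatible} if neither blocks the other.

We write $\Ss(F)$ for the set of stable matchings of $F$, and $E(\V)$ for the union of the matchings in $\V$. A table $F$ is \emph{stable} if $F=E(\Ss(F))$. If $\V$ is internally stable, then $\V\subseteq\Ss(E(\V))$, so $E(\V)$ is a stable table. An \emph{internal closure} of $\V$ is an internally closed set containing $\V$. The next two lemmas are essentially in~\cite{FSW} for unit capacities.

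\begin{lemma}\label{lem:rep}
Every internally closed or vNM stable set $\V$ equals $\Ss(E(\V))$. For a stable table $F\subseteq T$:
\begin{enumerate}[label=\alph*),nosep]
\item $\Ss(F)$ is internally closed if and only if every matching compatible with all members of $\Ss(F)$ is contained in $F$;
\item $\Ss(F)$ is vNM stable if and only if every matching blocked by no edge of $F$ is contained in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\V$ is a maximal internally stable set, and it is contained in the internally stable set $\Ss(E(\V))$. For a) and b), note that a matching is blocked by a member of $\Ss(F)$ exactly when it is blocked by an edge of $F$. If it is not so blocked, it lies in $\Ss(F)$ exactly when it is contained in $F$.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $M,N$ be compatible. Let $A$ be the set of agents that reject in $M$ some edge of $N$, and $B$ the set of agents that reject in $N$ some edge of $M$. Then
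\[A=\{v: t_N(v)<_v t_M(v)\},\qquad B=\{v:t_N(v)>_v t_M(v)\},\]
each edge of $M\triangle N$ joins $A$ to $B$, and $M,N$ saturate the same agents. In particular, each edge of $N\setminus M$ is rejected in $M$ by exactly one end.
\end{lemma}
\begin{proof}
The inclusions $\subseteq$ are immediate, so $A\cap B=\emptyset$. Let $d_M,d_N$ denote degrees in $M\setminus N$ and $N\setminus M$, summed over sets of agents. By compatibility, each edge of $N\setminus M$ has an end in $A$, and each edge of $M\setminus N$ has an end in $B$. Agents of $A$ are saturated by $M$, and those of $B$ by $N$. Hence
\[|N\setminus M|\le d_N(A)\le d_M(A)\le|M\setminus N|\le d_M(B)\le d_N(B)\le|N\setminus M|,\]
and equality holds throughout. So each edge of $M\triangle N$ joins $A$ to $B$, and the agents of $A\cup B$ are saturated by both matchings. All other agents have the same edges in $M$ and $N$.
\end{proof}

\begin{lemma}\label{lem:restrict}
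Let $M\in\Ss(T)$, and let $T'\subseteq T$ contain every matching compatible with $M$. Then $T$ and $T'$ have the same vNM stable sets.
\end{lemma}
\begin{proof}
Nothing blocks $M$, so $M$ belongs to every vNM stable set of either instance. Moreover, $M$ blocks every matching not contained in $T'$.
\end{proof}

We use two known results for unit capacities. First, one can find a stable matching of a roommate instance, or decide that there is none, in polynomial time~\cite{GI,Irv}. Second, a marriage instance has a stable matching~\cite{GS} and exactly one vNM stable set $\V$, and $E(\V)$ can be computed in polynomial time~\cite{Wako,FZ}.

\subsection{The problems of interest}

In view of Lemma~\ref{lem:rep}, sets of matchings are represented by stable tables. The first three problems below are from~\cite{FSW}.

\pbox{\texttt{IStoIC-MC}. \textbf{Given:} a marriage instance $T$ and a stable table $\widetilde T\subseteq T$.\\ \textbf{Find:} $T'\subseteq T$ such that $\Ss(T')$ is an internal closure of $\Ss(\widetilde T)$.}
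\pbox{\texttt{CIC} (resp.\ \texttt{CvNMS}). \textbf{Given:} a roommate instance $T$ and a stable table $\widetilde T\subseteq T$.\\ \textbf{Decide:} whether $\Ss(\widetilde T)$ is internally closed (resp.\ vNM stable).}
\pbox{\texttt{EvNMS}. \textbf{Given:} a roommate instance $T$. \textbf{Decide:} whether $T$ has a vNM stable set.}

\section{Internally closed sets: the marriage case}

In this section $T$ is bipartite with sides $X,Y$. The letters $x,y$ denote agents of $X,Y$, respectively.

\begin{theorem}\label{thm:linear}
\texttt{IStoIC-MC} can be solved in time $O(n+m)$, with arbitrary capacities. On bipartite instances, \texttt{CIC} can be solved within the same bound.
\end{theorem}

The bound cannot be improved, as the output contains $\widetilde T$, which may be all of $T$.

\subsection{Generalized rotations and chains}

For a matching $M$, the digraph $D_T(M)$ on $X\cup Y$ has an arc $x\to y$ for each $xy\in T$ that is rejected in $M$ by $x$ but not by $y$. It has an arc $y\to x$ if $t_M(y)=xy$. A \emph{generalized rotation} is a cycle
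\[\rho:\quad y_0\to x_0\to y_1\to\dots\to y_{r-1}\to x_{r-1}\to y_0\]
of $D_T(M)$, with indices modulo $r$. Its agents are saturated. Replacing the edges $x_iy_i$ by the edges $x_iy_{i+1}$ gives a matching $M'=M/\rho$, and we call $(M,M')$ a \emph{step}. We have
\begin{equation}\label{eq:step}
t_{M'}(x_i)=x_iy_{i+1}<_{x_i}t_M(x_i),\qquad t_{M'}(y_i)>_{y_i}x_iy_i=t_M(y_i),
\end{equation}
and no other threshold changes. Define $D^*_T(M)$ by exchanging the roles of $X$ and $Y$. By~\eqref{eq:step}, $\rho$ is a cycle of $D_T^*(M')$ whose elimination gives back $M$. Hence exchanging $X$ and $Y$ reverses steps, and each statement below has a mirror image.

A \emph{chain} is a sequence $M_0,\dots,M_k$, with $k\ge0$, in which consecutive matchings form steps. Along a chain, thresholds weakly decrease on $X$ and weakly increase on $Y$.

\begin{lemma}\label{lem:chain}
The matchings of a chain are pairwise compatible, so their union $F$ is a stable table. No edge of $F$ lies strictly between $t_{M_\ell}(v)$ and $t_{M_{\ell+1}}(v)$ in the list of an agent $v$. No edge of $F$ is rejected by its $X$-end in $M_k$, or by its $Y$-end in $M_0$.
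\end{lemma}
\begin{proof}
By~\eqref{eq:step} and monotonicity, an edge added in a step is rejected by its $X$-end in all earlier matchings. An edge removed in a step is rejected by its $Y$-end in all later ones. This gives compatibility. An edge of $F$ at $x$ is in $M_0$ or equals some $t_{M_\ell}(x)$, and an edge of $F$ at $y$ is in $M_k$ or equals some $t_{M_\ell}(y)$. The other statements follow.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $M,N\subseteq T$ be compatible, and let $xy\in N$ be rejected by $x$ in $M$. Then $x\to y$ is an arc of $D_T(M)$, and a cycle of $D_T(M)$ is reachable from $y$.
\end{lemma}
\begin{proof}
Take $A,B$ as in Lemma~\ref{lem:dec}. Each $x'\in A\cap X$ rejects in $M$ some edge $x'y'\in N$. For every such edge $y'\in B$, so $x'\to y'$ is an arc. For $y'\in B\cap Y$, the edge $x''y'=t_M(y')$ is worse for $y'$ than $t_N(y')$. So it lies in $M\setminus N$, and $x''\in A$. Thus every node of $(A\cap X)\cup(B\cap Y)$ has an arc into this same set, which contains $y$.
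\end{proof}

\subsection{Complete chains}

For an agent $v$ and a step $(M,M')$, let $I(v)$ list the edges of $T$ strictly between $t_M(v)$ and $t_{M'}(v)$, from best to worst for $v$. A \emph{chord} of the step is an edge $xy$ that appears in both $I(x)$ and $I(y)$. A chain $M_0,\dots,M_k$ is \emph{complete} if none of its steps has a chord, and both $D_T(M_k)$ and $D_T^*(M_0)$ are acyclic.

\begin{lemma}\label{lem:complete}
If $F$ is the union of a complete chain, then $\Ss(F)$ is internally closed.
\end{lemma}
\begin{proof}
Let $N$ be compatible with all $M_\ell$, and suppose $xy\in N\setminus F$. In each $M_\ell$, exactly one of $x,y$ rejects $xy$. By Lemma~\ref{lem:walk} and its mirror image, this is $y$ for $\ell=k$ and $x$ for $\ell=0$. So, for some $\ell$, it is $x$ in $M_\ell$ and $y$ in $M_{\ell+1}$. Then $xy$ is a chord of that step, a contradiction. Now apply Lemma~\ref{lem:rep}.
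\end{proof}

The next lemma will ensure that no matching of the input set is lost.

\begin{lemma}\label{lem:keep}
Let $F$ be the union of a chain $M_0,\dots,M_k$. Suppose that $e\in T$ is rejected by its $X$-end in $M_k$, or is rejected by its $Y$-end in $M_0$, or is a chord of a step. Then $e$ blocks no $N\in\Ss(F)$.
\end{lemma}
\begin{proof}
The matching $N$ is compatible with every $M_\ell$, so it saturates the same agents. If $x$ rejects $e$ in $M_k$, then $t_N(x)\ge_x t_{M_k}(x)>_xe$ by Lemma~\ref{lem:chain}. The second case is symmetric. So let $e=x_iy_j$ be a chord of the step $(M,M')$ with rotation $\rho$, and take $A,B$ from Lemma~\ref{lem:dec} for $M,N$.

\begin{claim}
If $x_h\in A$, then $y_{h+1}\in B$ and $x_{h+1}\in A$.
\end{claim}
\begin{cproof}
Let $f=x_hy_{h+1}$. Lemma~\ref{lem:chain} gives $t_N(x_h)\le_{x_h}f$. If $f\in N$, then $f\in N\setminus M$, so $y_{h+1}\in B$. Otherwise $y_{h+1}$ rejects $f$ in $N$, because $f\in F$ does not block $N$. It does not reject $f$ in $M$, so again $y_{h+1}\in B$. Hence $t_M(y_{h+1})=x_{h+1}y_{h+1}$ lies in $M\setminus N$, and $x_{h+1}\in A$.
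\end{cproof}

If $x_i\notin A$, then $t_N(x_i)\ge_{x_i}t_M(x_i)>_{x_i}e$. If $x_i\in A$, the claim gives $y_j\in B$. Then Lemma~\ref{lem:chain} gives $t_N(y_j)\ge_{y_j}t_{M'}(y_j)>_{y_j}e$.
\end{proof}

\subsection{Extending a chain}

We precompute the position of each edge in the lists of its ends, which takes linear time by bucket sorting. A chain is stored as one matching together with its rotations and the changes of thresholds.

The procedure $\mathrm{Descend}(T,M)$ keeps a path $P$, initially empty. Each $x$ has a pointer, initially just after $t_M(x)$ in its list, or past the end if $x$ is unsaturated. All agents start \emph{live}. While some agent is live, do the following.
\begin{enumerate}
\item If $P$ is empty, put a live agent on it. Let $v$ be the last agent of $P$.
\item If $v\in X$, leave its pointer at the first edge $vw$, from the current position on, such that $w$ is live and does not reject $vw$. If $v\in Y$ and $t_M(v)$ is an edge whose other end is live, let $w$ be that end.
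\item If there is no such $w$, declare $v$ \emph{dead} and remove it from $P$. If $w\notin P$, append $w$. Otherwise, let $\rho$ be the part of $P$ from $w$ to $v$. Set $M:=M/\rho$, remove the agents of $\rho$ from $P$, and advance the pointer of each $X$-agent of $\rho$ by one position.
\end{enumerate}

\begin{lemma}\label{lem:descend}
In time $O(n+m)$, $\mathrm{Descend}(T,M)$ produces a chain $M=M_0,\dots,M_k$ with $D_T(M_k)$ acyclic. If $T$ is a stable table and $M\in\Ss(T)$, then all $M_\ell$ are stable in $T$, and no $X$-agent rejects an edge in $M_k$. In that case, the chain contains every edge rejected by its $X$-end in $M_0$.
\end{lemma}
\begin{proof}
An elimination changes only the thresholds of agents that leave $P$. Hence $P$ is always a path of $D_T(M)$, and $\rho$ is a generalized rotation. An edge $xy$ skipped in line 2 has $y$ dead or is rejected by $y$, and both conditions persist. So, when an agent dies, all its arcs lead to dead agents. Its threshold never changes afterwards, and thresholds on $Y$ only increase, so it gains no new outgoing arc. Therefore no cycle is ever reachable from a dead agent, and $D_T(M_k)$ is acyclic.

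Each iteration appends an agent to $P$ or removes some. Each removal can be charged to a death or to a pointer advance, with at most two charges per advance. Pointers move in one direction only. So does $t_M(y)$, which we update by scanning the list of $y$ upwards to the next edge of $M$. The total time is thus $O(n+m)$.

Now let $T$ be a stable table, and suppose that the current $M$ is stable. Any edge $xy$ rejected by $x$ lies in a stable matching, and this matching is compatible with $M$. By Lemma~\ref{lem:walk}, $y$ does not reject $xy$, and both $x$ and $y$ are live. So line 2 skips no edge, and in the next step $(M,M')$ the threshold of each $X$-agent moves by at most one position.

Suppose $xy$ blocks $M'$. Then $y$ does not reject $xy$ in $M'$, hence not in $M$. Also $xy\notin M$, since removed edges are rejected in $M'$. By stability of $M$, we get $t_M(x)>_xxy>_xt_{M'}(x)$, which is impossible. So all $M_\ell$ are stable by induction. At the end all agents are dead, so no $x$ rejects an edge. The threshold of $x$ has therefore visited every edge below $t_{M_0}(x)$.
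\end{proof}

\begin{cor}\label{cor:start}
Let $F$ be a stable table, and let $M^X$ consist of the best $\min\{q(x),\deg_F(x)\}$ edges of $F$ at each $x$. Then $M^X\in\Ss(F)$, and $\mathrm{Descend}(F,M^X)$ produces a chain with union $F$.
\end{cor}
\begin{proof}
Apply the mirror image of Lemma~\ref{lem:descend} to any member of $\Ss(F)$. We obtain $M\in\Ss(F)$ in which no $Y$-agent rejects an edge of $F$. So every edge of $F\setminus M$ is rejected by its $X$-end. This forces $M=M^X$, and Lemma~\ref{lem:descend} concludes.
\end{proof}

\subsection{Dissecting a rotation in one pass}

The \emph{word} of a step with rotation $\rho$ is the cyclic word
\[W=I(y_0)\,I(x_0)\,I(y_1)\,I(x_1)\cdots I(y_{r-1})\,I(x_{r-1}).\]
Each edge occurs at most twice in $W$, and the chords are the edges that occur twice.

\begin{lemma}\label{lem:split}
Let $e$ be a chord of $(M,M')$, and write $W=e\,\alpha\,e\,\beta$ cyclically. There is a chain $M,N,M'$ with union $M\cup M'\cup\{e\}$ whose two steps have words $\alpha$ and $\beta$, in some order.
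\end{lemma}
\begin{proof}
Let $e=x_iy_j$. We may assume that the first displayed $e$ is the one in $I(y_j)$. As $e\notin M\cup M'$, we have $j\ne i,i+1$. Consider
\[\rho_1:\ y_j\to x_j\to\dots\to y_i\to x_i\to y_j,\qquad \rho_2:\ y_j\to x_i\to y_{i+1}\to\dots\to x_{j-1}\to y_j,\]
where the dots follow $\rho$. Since $e$ gives an arc of $D_T(M)$, $\rho_1$ is a cycle of $D_T(M)$. Let $N=M/\rho_1$. Then $t_N(x_i)=e$. Also $t_N(y_j)=e$, because the other edges of $N$ at $y_j$ belong to $M'$ and $e<_{y_j}t_{M'}(y_j)$. The remaining agents of $\rho_1$ have their thresholds from $M'$, and the remaining agents of $\rho_2$ have their thresholds from $M$. Since $x_iy_{i+1}<_{x_i}e$ and $x_{j-1}y_j>_{y_j}e$, it follows that $\rho_2$ is a cycle of $D_T(N)$. Clearly $N/\rho_2=M'$.

The word of $(M,N)$ consists of the part of $I(y_j)$ after $e$, then $I(x_j),\dots,I(y_i)$, then the part of $I(x_i)$ before $e$. This is $\alpha$. In the same way, the word of $(N,M')$ is $\beta$.
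\end{proof}

\begin{lemma}\label{lem:stack}
In time $O(1+|W|)$ one can select a set $H$ of chords of $(M,M')$ such that $M\cup M'\cup H$ is the union of a chain from $M$ to $M'$ in which no step has a chord.
\end{lemma}
\begin{proof}
Read $W$ once, keeping a stack and marking the edges on it. If the next letter $e$ is not on the stack, push it. Otherwise add $e$ to $H$, and pop all letters down to and including $e$. The stack never contains a repeated letter, and the time bound is clear.

We maintain that there is a chain from $M$ to $M'$ with union $M\cup M'\cup H$ with two properties. One of its steps has as its word the stack followed by the unread letters, and its other steps have no chord. Pushing preserves this. Suppose instead that the stack is $\sigma e\tau$ and the unread part is $e\omega$. By Lemma~\ref{lem:split}, the distinguished step splits into two, with cyclic words $\tau$ and $\sigma\omega$. The first has no repeated letter, and the second becomes the distinguished step. At the end the distinguished word is the stack, so that step has no chord either.
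\end{proof}

\subsection{Computing an internal closure}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The algorithm has three phases.
\begin{enumerate}
\item Use Corollary~\ref{cor:start} to compute a chain with union $\widetilde T$, going from $M^X$ to some $M^Y$. It is also a chain of $T$.
\item Append $\mathrm{Descend}(T,M^Y)$. Prepend, in reverse order, the mirror image of $\mathrm{Descend}(T,M^X)$.
\item Apply Lemma~\ref{lem:stack} to every step. Output the union $T'$ of the chain and of all selected chords.
\end{enumerate}
For a fixed agent $v$, the lists $I(v)$ of different steps are disjoint segments of its preference list. So the words have total length at most $2m$, and the running time is $O(n+m)$.

The table $T'$ is the union of a complete chain, so $\Ss(T')$ is internally closed by Lemma~\ref{lem:complete}. Consider an edge of $T'\setminus\widetilde T$. If it comes from the appended part, as an added edge or as a chord, its $X$-end rejects it in $M^Y$. If it comes from the prepended part, its $Y$-end rejects it in $M^X$. Otherwise it is a chord of a step from phase 1. Lemma~\ref{lem:keep}, applied to the chain from phase 1, gives $\Ss(\widetilde T)\subseteq\Ss(T')$. Finally, both tables are stable, so $\Ss(\widetilde T)$ is internally closed if and only if $T'=\widetilde T$.
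\end{proof}

In particular, the internally closed sets are exactly the sets $\Ss(F)$ with $F$ the union of a complete chain.

\section{Internally closed sets: the roommate case}

From now on all capacities are $1$.

\begin{theorem}\label{thm:cic}
\texttt{CIC} and \texttt{CvNMS} are co-NP-complete. Both are hard for instances in $\B_2$ with lists of length at most $3$ in which $\widetilde T$ is a single stable matching of $T$. On $\B_1$, one can solve \texttt{CIC} and compute internal closures in polynomial time.
\end{theorem}

\subsection{Membership in co-NP}

For \texttt{CvNMS}, membership follows from Lemma~\ref{lem:rep}, as noted in~\cite{FSW}. For \texttt{CIC}, a certificate is a matching $N\not\subseteq\widetilde T$ that is blocked by no edge of $\widetilde T$ and blocks no member of $\Ss(\widetilde T)$. The next lemma shows how to verify the last condition. It is an instance of stable matching with forbidden edges~\cite{FIM}, and we include a short proof.

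\begin{lemma}\label{lem:test}
Given $F\subseteq T$ and $uv\in T\setminus F$, one can decide in polynomial time whether $uv$ blocks a member of $\Ss(F)$.
\end{lemma}
\begin{proof}
For each $z\in\{u,v\}$ and each $zw\in F$ with $zw>_zuv$, mark $w$, and delete $zw$ and all edges that $w$ ranks below it. Let $F'$ be the resulting table.

If $uv$ blocks $M\in\Ss(F)$, each such $zw$ is rejected by $w$ in $M$. So $M\in\Ss(F')$ and $M$ matches all marked agents. Conversely, let $M\in\Ss(F')$ match all marked agents. Each deleted edge is rejected by a marked agent, so $M\in\Ss(F)$. Also $uv$ blocks $M$, since neither $u$ nor $v$ has a better edge in $F'$. By Lemma~\ref{lem:dec}, all members of $\Ss(F')$ match the same agents, so it suffices to compute one.
\end{proof}

\subsection{Paired digraphs}

A \emph{paired digraph} is a digraph $D$ without loops or parallel arcs, together with disjoint \emph{conflict pairs} of nodes, such that:
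\begin{itemize}[nosep]
\item all in- and outdegrees are at most $2$;
\item paired nodes have in- and outdegree $1$, and no arc joins two paired nodes;
\item if two arcs enter a node, their tails have outdegree $1$; one of the two arcs is labeled \emph{high} and the other \emph{low}.
\end{itemize}

We build an instance $T(D)$. Every node $v$ is an agent, and has a \emph{mate} $\bar v$. If $v$ is paired, $\bar v$ is the other node of its pair. Otherwise $\bar v$ is a new agent, whose mate is $v$. The edges are those of the perfect matching $M_0=\{v\bar v\}$, and an edge $e_{uv}=u\bar v$ for each arc $(u,v)$. An agent $z$ lists first the edges of the arcs leaving $z$, in any order. It then lists $z\bar z$, and last the edges of the arcs entering $\bar z$, high before low.

Since no arc joins two paired nodes, $T(D)$ has no loops or parallel edges. Its lists have length at most $3$. The matching $M_0$ is stable, because $\bar v$ rejects $e_{uv}$.

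A \emph{packing} is a set $\C$ of node-disjoint cycles of $D$ whose union contains no conflict pair. A cycle $C$ is \emph{admissible} if $\{C\}$ is a packing. Let $M_\C$ arise from $M_0$ by replacing the edges $v\bar v$, for $v$ on $\C$, by the edges of the arcs of $\C$.

\begin{lemma}\label{lem:pack}
The matchings not blocked by $M_0$ are exactly the matchings $M_\C$. The edge $e_{uv}$ blocks $M_\C$ if and only if $(u,v)$ is high and $\C$ uses the low arc entering $v$.
\end{lemma}
\begin{proof}
$M_\C$ is a perfect matching, since $\C$ contains no conflict pair. Each $v$ on $\C$ rejects $v\bar v$ in $M_\C$, so $M_0$ does not block $M_\C$.

Conversely, suppose that $M_0$ does not block $N$. As $M_0$ is stable, Lemma~\ref{lem:dec} applies to $M_0,N$. Each $u\in B$ is matched in $N$ by some $e_{uv}$. Then $\bar v\in A$ and $v\bar v\in M_0\setminus N$, so $v\in B$. The map $u\mapsto v$ is injective, so it permutes $B$. No two mates are both in $B$, so the cycles of this permutation form a packing $\C$. Each edge of $N\triangle M_0$ has an end in $B$, so $N=M_\C$.

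If $e_{uv}$ blocks $M_\C$, then $\bar v$ is matched by a worse edge. This can only be the edge of the low arc entering $v$, with $(u,v)$ high. Conversely, in that situation $u$ has outdegree $1$, so $e_{uv}$ is its first choice and blocks $M_\C$.
\end{proof}

\subsection{Stages, rows, and hardness}\label{sec:rows}

A \emph{stage} with \emph{options} $o_1<\dots<o_k$ is defined recursively. For $k=1$ it is a directed path, the \emph{route} of $o_1$. For $k>1$, take the stage for $o_1,\dots,o_{k-1}$ and a new route for $o_k$. Put them in parallel between a new entry node and a new exit node. At the exit, the arc coming from the route of $o_k$ is high. The paths through a stage correspond to its options. Moreover, the path of $o$ enters some node by the high arc while the path of $o'$ enters it by the low arc if and only if $o>o'$.

A \emph{row} is a sequence of stages, with an arc from the exit of each stage to the entry of the next. We take two rows, and add an arc from the end of each row to the start of the other. To put two routes from different rows \emph{in conflict}, we place a conflict pair with one node on each. We make the routes long enough that paired nodes are interior and never consecutive.

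The result is a paired digraph $D$, and $T(D)\in\B_2$. Indeed, put the nodes of row 1 and the mates of the nodes of row 2 on one side, and all other agents on the other side. Only the two arcs between the rows give edges within a side.

\begin{proof}[Proof of hardness in Theorem~\ref{thm:cic}]
Let $\psi$ be a 3-CNF formula. Row 1 has a stage with options $0<1$ for each variable. Row 2 has a stage for each clause, whose options are its literals. Each literal is in conflict with the value that falsifies it. Call this digraph $D_\psi$. It has an admissible cycle if and only if $\psi$ is satisfiable. By Lemma~\ref{lem:pack}, each of the statements ``$\{M_0\}$ is internally closed'' and ``$\{M_0\}$ is vNM stable'' is equivalent to the unsatisfiability of $\psi$.
\end{proof}

\subsection{One edge away from marriage}

\begin{lemma}\label{lem:side}
Suppose $T-e$ is bipartite with sides $X,Y$, and both ends of $e$ are in $X$. For a matching $M$, let $T_M=T-e$ if $e\notin M$. If $e\in M$, let $T_M$ arise from $T$ by deleting the edges adjacent to $e$. Then $T_M$ is bipartite and contains every matching compatible with $M$.
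\end{lemma}
\begin{proof}
A matching contains $e$ if and only if it matches more agents of $X$ than of $Y$. Compatible matchings match the same agents, so both contain $e$ or neither does.
\end{proof}

For a non-bipartite $T\in\B_1$, we find such an $e$ by trying all edges. Pick $M\in\Ss(\widetilde T)$. By Lemma~\ref{lem:side}, $\Ss(\widetilde T)$ has the same internal closures in $T$ and in $T_M$. Applying Theorem~\ref{thm:linear} to $T_M$ completes the proof of Theorem~\ref{thm:cic}.

\section{On the existence of vNM stable sets}

\begin{theorem}\label{thm:sigma}
\texttt{EvNMS} is $\Sig$-complete. It is hard for instances in $\B_2$ with lists of length at most $3$ and exactly one stable matching. It is also hard for instances with complete lists and exactly one stable matching.
\end{theorem}

In particular, the problem of finding a vNM stable set in a solvable instance or reporting that there is none, shown co-NP-hard in~\cite{FSW}, is $\Sig$-hard.

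\subsection{\texttt{EvNMS} is $\Sig$-complete}

For membership, guess between $1$ and $m+1$ pairwise compatible matchings. Their union $F$ is a stable table, and every stable table arises in this way. By Lemma~\ref{lem:rep}, it remains to check that every matching blocked by no edge of $F$ is contained in $F$. This is a co-NP condition.

For hardness, we first describe the vNM stable sets of $T(D)$. A cycle $C$ \emph{beats} a cycle $C'$ if, at some node, $C$ enters by the high arc and $C'$ by the low arc. For a set $K$ of admissible cycles, let $K^*$ be the set of admissible cycles beaten by no member of $K$. We call $K$ a \emph{kernel} if $K=K^*$.

\begin{lemma}\label{lem:kernel}
The map $K\mapsto\V_K=\{M_\C:\C\subseteq K\text{ is a packing}\}$ is a bijection from kernels to vNM stable sets of $T(D)$.
\end{lemma}
\begin{proof}
The map is injective, and $E(\V_K)$ consists of $M_0$ and the edges of the arcs of the cycles in $K$. By Lemma~\ref{lem:pack}, the matchings blocked by no member of $\V_K$ form the set $\V_{K^*}$. So $\V_K$ is vNM stable if and only if $K=K^*$.

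Now let $\V$ be any vNM stable set. It contains $M_0$, and it consists of the matchings blocked by no edge of $E(\V)$. By Lemma~\ref{lem:pack}, these are the $M_\C$ for which $\C$ avoids a certain set of low arcs. Thus $\V=\V_K$, where $K$ consists of the admissible cycles avoiding those arcs.
\end{proof}

Let $\psi(\xi,\eta)$ be a 3-CNF formula in variables $\xi_1,\dots,\xi_p,\eta_1,\dots,\eta_s$, with $p\ge1$ and at least one clause. Deciding whether there is an assignment $\xi$ for which $\psi(\xi,\cdot)$ is unsatisfiable is $\Sig$-complete~\cite{Sto,Wra}. We build $D$ as in Section~\ref{sec:rows}, with one addition.

\paragraph{Step 1: The rows.} Row 1 has a stage with options $0<1$ for each $\xi_i$, and a stage with options $\mathit{idle}<0<1$ for each $\eta_j$. It also has a \emph{flag} stage with options $\mathit{idle}<\mathit{on}$. Row 2 has a stage with options $1<0$ for each $\xi_i$. For each clause, it has a stage whose options are $\mathit{idle}$ (lowest) and the literals of the clause. It also has a stage consisting of a single route $R$. In the $\eta$-stages, the flag stage, and the clause stages, all options other than $\mathit{idle}$ are called \emph{active}.

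\paragraph{Step 2: The gadget.} Extend the route of $\mathit{on}$ at its end by four unpaired nodes $a\to a'\to b\to b'$. Add to row 1 an unpaired node $c$, and four new routes
\[a\leadsto c,\qquad c\leadsto a,\qquad c\leadsto b,\qquad b\leadsto c,\]
each with interior nodes. The high arc at $a$ is the one on the route of $\mathit{on}$. The high arc at $c$ is the one on $a\leadsto c$, and the high arc at $b$ is the one on $c\leadsto b$.

\paragraph{Step 3: The conflicts.} The following routes are in conflict:
\begin{enumerate}[label=(\roman*),nosep]
\item opposite values of $\xi_i$ in the two rows;
\item each literal option and the option of row 1 that falsifies it;
\item each idle option and each active option of the other row;
\item the routes $a\leadsto c$ and $R$.
\end{enumerate}

\smallskip
Again $D$ is a paired digraph of polynomial size, and $T(D)\in\B_2$ by the same bipartition.

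\begin{lemma}\label{lem:count}
The kernels of $D$ are in bijection with the assignments $\xi$ for which $\psi(\xi,\cdot)$ is unsatisfiable.
\end{lemma}
\begin{proof}
Exactly three cycles stay within one row, and all three are admissible:
\[C_1: a\leadsto c\leadsto a,\qquad C_2: c\leadsto b\leadsto c,\qquad C_3: a\to a'\to b\leadsto c\leadsto a.\]
Every other cycle traverses both rows, and we call it \emph{long}. An admissible long cycle uses $R$, so it avoids $a\leadsto c$, and hence avoids $c$. It is therefore a conflict-free choice of one option per stage.

By (i), such a cycle chooses the same $\xi$ in both rows. By (iii), it chooses no active option or no idle option. In the first case it is determined by $\xi$, and we call it $P_\xi$; this cycle is admissible for every $\xi$. In the second case it chooses $\eta$ and, by (ii), a true literal in each clause. We then call it a \emph{witness for $\xi$}. A witness for $\xi$ exists if and only if $\psi(\xi,\cdot)$ is satisfiable.

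\begin{claim}\label{cl:long}
$P_\xi$ beats every other admissible long cycle, except the witnesses for $\xi$.
\end{claim}
\begin{cproof}
If the other cycle gives some $\xi_i$ a different value, then $P_\xi$ has the higher option in one of the two stages of $\xi_i$. Otherwise the other cycle is a witness for $\xi$. Then $P_\xi$ has the lowest option wherever the two differ, and it avoids $a,b,c$.
\end{cproof}

\begin{claim}\label{cl:short}
$C_1$ is beaten exactly by the witnesses, and beats exactly $C_2$ and $C_3$. The cycle $C_2$ is beaten only by $C_1$, and beats every witness.
\end{claim}
\begin{cproof}
The only nodes of indegree $2$ on $C_1$ or $C_2$ are $a,b,c$. The admissible cycles enter them as follows.
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline
 & $a$ & $c$ & $b$\\ \hline\hline
high arc & witnesses & $C_1$ & $C_2$\\ \hline
low arc & $C_1,C_3$ & $C_2,C_3$ & witnesses, $C_3$\\ \hline
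\end{tabular}
\end{center}
The claim can be read off this table.
\end{cproof}

Let $K$ be a kernel. If it contained a witness, we would have $C_1\notin K$, hence $C_2\in K$, and $C_2$ would beat that witness. So $K$ contains no witness. Therefore $C_1\in K$ and $C_2,C_3\notin K$. By Claim~\ref{cl:long}, $K$ contains at most one $P_\xi$. It contains at least one, since $C_1$ beats none of them. Thus $K=\{C_1,P_\xi\}$ for some $\xi$. Finally, by the two claims, $\{C_1,P_\xi\}^*$ consists of $C_1$, $P_\xi$, and the witnesses for $\xi$. So $\{C_1,P_\xi\}$ is a kernel exactly when $\xi$ has no witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Lemmas~\ref{lem:kernel} and~\ref{lem:count} give hardness. Each of $C_1,C_2,C_3$ uses a low arc, and so does every admissible long cycle, in one of the two stages of $\xi_1$. By Lemma~\ref{lem:pack}, $M_0$ is the only stable matching.

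For complete lists, append all missing agents to the end of every list. Both ends of a new edge reject it in $M_0$. So $M_0$ remains stable and, by Lemma~\ref{lem:dec}, no matching compatible with $M_0$ uses a new edge. Hence $M_0$ is still the only stable matching, and Lemma~\ref{lem:restrict} shows that the vNM stable sets do not change.
\end{proof}

\subsection{The thresholds are sharp}

\begin{theorem}\label{thm:one}
Every solvable instance in $\B_1$ has exactly one vNM stable set, whose table can be computed in polynomial time. On all of $\B_1$, \texttt{EvNMS} and \texttt{CvNMS} are co-NP-complete, even with lists of length at most $3$.
\end{theorem}

The first statement is known for bipartite $T$. Otherwise, let $M\in\Ss(T)$. By Lemmas~\ref{lem:restrict} and~\ref{lem:side}, $T$ has the same vNM stable sets as the marriage instance $T_M$, and the statement follows. In the unsolvable case there is only one candidate.

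\begin{lemma}\label{lem:cand}
Let $T$ be unsolvable, and let $T-e$ be bipartite. If $\V$ is vNM stable in $T$, then it is the vNM stable set of $T-e$.
\end{lemma}
\begin{proof}
As $T$ is not bipartite, we may assume that $e=x_1x_2$ with $x_1,x_2\in X$. By Lemma~\ref{lem:side}, either no member of $\V$ contains $e$ or all do. In the first case $\V$ is vNM stable in $T-e$. So assume the second.

Replace $e$ by edges $x_1y_1,x_2y_2$ to two new agents, where $x_i$ ranks $x_iy_i$ in the position of $e$. This is a marriage instance; let $N'$ be one of its stable matchings. If $x_iy_i\notin N'$, then $x_i$ has a better edge in $N'$. So if $N'$ contained neither new edge, it would be stable in $T$. If it contained both, replacing them by $e$ would give a stable matching of $T$.

Hence we may assume that $x_2y_2\in N'$ and that $x_1$ has an edge better than $e$. Then $N=N'-x_2y_2$ can be blocked in $T$ only by edges at $x_2$ other than $e$. No such edge is in $E(\V)$, so $N\in\V$. But $e\notin N$, a contradiction.
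\end{proof}

On $\B_1$, \texttt{EvNMS} therefore reduces to \texttt{CvNMS}, and lies in co-NP.

\begin{proof}[Proof of hardness in Theorem~\ref{thm:one}]
Take the two rows of $D_\psi$ from Section~\ref{sec:rows}, drop the two arcs between them, and merge each conflict pair into one node. We obtain acyclic digraphs $D_1,D_2$, which we regard as having the same node set. Their in- and outdegrees are at most $2$. Let $s_i$ and $t_i$ be the first and last node of row $i$. Then $\psi$ is satisfiable if and only if there are node-disjoint paths $Q_1,Q_2$, with $Q_i$ going from $s_i$ to $t_i$ in $D_i$.

For each node $v$, create a \emph{block} of agents $v_0,\dots,v_{17}$, with indices modulo $18$. It has the edges $v_jv_{j+1}$ and the edge $v_0v_9$. Agent $v_j$ ranks $v_{j+1}$ first and $v_{j-1}$ last. Let $F$ be the set of all these edges. Some agents are \emph{ports}:
\begin{center}
\begin{tabular}{||c|c|c||}\hline
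 & in-ports & out-ports\\ \hline\hline
color 1 & $v_2,v_4$ & $v_5,v_7$\\ \hline
color 2 & $v_{14},v_{16}$ & $v_{11},v_{13}$\\ \hline
\end{tabular}
\end{center}
We add the following \emph{outer} edges, at most one at each port. For each arc $(u,v)$ of $D_i$, join an out-port of $u$ to an in-port of $v$, both of color $i$. Join a new agent $z_i$ to an out-port of $t_i$ of color $i$. Finally, let $e$ join an in-port of $s_1$ of color 1 to an in-port of $s_2$ of color 2.

The resulting instance $T$ has lists of length at most $3$. The graph $T-e$ is bipartite, with the agents of odd index forming one side.

\begin{claim}\label{cl:block}
A matching $N$ is blocked by no edge of $F$ if and only if it matches all agents of all blocks and, for no $v$, contains both $v_{17}v_0$ and $v_8v_9$.
\end{claim}
\begin{cproof}
If $v_j$ is unmatched, then $v_{j-1}v_j$ blocks $N$. If $v_j$ is matched, this edge does not block $N$, as $v_j$ ranks it last. When all agents of the block are matched, $v_0v_9$ blocks $N$ exactly when both its ends have their last choices.
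\end{cproof}

In each block, the two perfect matchings of the $18$-cycle and the perfect matching containing $v_0v_9$ satisfy this condition. So $F$ is a stable table.

\begin{claim}\label{cl:paths}
If $N\not\subseteq F$ is blocked by no edge of $F$, then $e\in N$. Such an $N$ exists if and only if $Q_1,Q_2$ exist.
\end{claim}
\begin{cproof}
Call a port \emph{used} if $N$ matches it by an outer edge. All agents of a block are matched, and non-ports are matched within the block. Hence at most one in-port of each color is used. A used in-port of color 1 forces $v_0v_1\in N$, and one of color 2 forces $v_{17}v_0\in N$. Similarly, a used out-port of color 1 forces $v_8v_9\in N$, and one of color 2 forces $v_9v_{10}\in N$.

So each block has at most one used in-port. It has equally many used out-ports, since its two sides have the same size. By Claim~\ref{cl:block}, a block entered in color 2 is not left in color 1. The outer edges of $N$ thus trace node-disjoint directed paths and cycles, along which the color never changes from 2 to 1. A cycle would be monochromatic, which is impossible. A path must start with $e$ and end at $z_1$ or $z_2$. So $e\in N$, and there are exactly two paths. The one from $s_2$ keeps color 2 and ends at $z_2$. The other ends at $z_1$, so it has color 1 throughout.

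Conversely, given $Q_1,Q_2$, take $e$, the edges of their arcs, and the edges at $z_1,z_2$. In a block on $Q_i$, one even and one odd agent are now matched, so the rest of the $18$-cycle has a perfect matching. It contains $v_0v_1$ if $i=1$, and $v_9v_{10}$ if $i=2$. In every other block, take a perfect matching of the $18$-cycle. By Claim~\ref{cl:block}, no edge of $F$ blocks the resulting matching.
\end{cproof}

By Claim~\ref{cl:paths} and Lemma~\ref{lem:rep}, $\Ss(F)$ is the vNM stable set of $T-e$. It is vNM stable in $T$ if and only if $\psi$ is unsatisfiable. This proves hardness of \texttt{CvNMS}.

For \texttt{EvNMS}, first test whether $T$ is solvable. If it is not, output $T$. By Lemma~\ref{lem:cand}, it has a vNM stable set if and only if $\psi$ is unsatisfiable. If $T$ is solvable, compute the table of its unique vNM stable set and compare it with $F$. This decides $\psi$, and we output a fixed yes- or no-instance accordingly. A single edge and the triangle with cyclic preferences serve this purpose; see the next proof.
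\end{proof}

\begin{cor}\label{cor:two}
If all lists have length at most $2$, a vNM stable set exists if and only if the instance is solvable, and it is then unique. On such instances, \texttt{CIC}, \texttt{CvNMS}, and \texttt{EvNMS} are in P.
\end{cor}
\begin{proof}
The criteria of Lemma~\ref{lem:rep} hold if and only if they hold in each connected component. Each component is a path or a cycle, and so lies in $\B_1$. Theorem~\ref{thm:cic} handles \texttt{CIC}, and Theorem~\ref{thm:one} handles the solvable components. An unsolvable component is an odd cycle, so Lemma~\ref{lem:cand} applies to each of its edges. A vNM stable set would then contain only the empty matching, which blocks nothing. So there is none.
\end{proof}

\section{Conclusions}

In two-sided markets, an internal closure can be computed as fast as a single stable matching. For roommates, testing internal closedness is co-NP-complete and the existence of a vNM stable set is $\Sig$-complete. We have also located the onset of hardness exactly, both in the length of the lists and in the number of edges that violate bipartiteness.

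Our algorithm relies on each agent's situation being summarized by one threshold in a strict list. We do not know whether internal closures can be computed efficiently for the more general choice functions of Ehlers and Morrill~\cite{EM}.

\end{document}
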